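\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\numberwithin{equation}{section}

\begin{document}
\title{On the cube-free divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\Delta^{(k)}(x)$ be the error term in the summatory function of the number of $k$-free divisors. We prove that $\Delta^{(3)}(x)\ll x^{147/472+\varepsilon}$. The only information on the zeros of $\zeta(s)$ that we need is the recently obtained zero-free half-plane $\Re s>7/8$, whereas the earlier and larger exponent $27/85$ required the Riemann Hypothesis. We also study the mean square of $\Delta^{(k)}(x)$ for $k=2,3$.

\section{Introduction}

For $x>0$ put
$$\Delta(x):=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x,$$
where $d(n)$ is the divisor function. Huxley \cite{Hux} showed that
\begin{equation}\label{alpha}
\Delta(x)\ll x^{\alpha+\varepsilon}
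\end{equation}
with $\alpha=131/416=0.3149\ldots$, and Li and Yang \cite{LY} obtained $\alpha=0.3144\ldots$. In the closely related circle problem, Cen, Gao, Zhang and Zhang \cite{CGZZ} have reached $209/670=0.3119\ldots$. One expects that $\alpha=1/4$ is admissible.

Fix $k\ge2$. The number of $k$-free divisors of $n$ has the Dirichlet series $\zeta^2(s)/\zeta(ks)$, and the error term in its summatory function is
\begin{equation}\label{def}
\Delta^{(k)}(x)=\sum_{m=1}^\infty\mu(m)\Delta\big(\frac{x}{m^k}\big).
\end{equation}
Furuya and Zhai \cite{FZ} conjectured that $\Delta^{(k)}(x)\ll x^{1/4+\varepsilon}$ for every $k\ge2$. For $k\ge4$ they supported this by an asymptotic formula for the mean square. In that range (\ref{alpha}) passes to $\Delta^{(k)}(x)$ term by term.

The cases $k=2,3$ are harder, because the large values of $m$ dominate and the zeros of $\zeta(s)$ intervene. The classical exponent is $1/k$ (H\"older \cite{Hol}). Under the Riemann Hypothesis (RH), Baker \cite{Bak} obtained the exponent $4/11$ for $k=2$, and Kumchev \cite{Kum} obtained $27/85=0.3176\ldots$ for $k=3$.

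Throughout the paper
$$\theta:=147/472=0.3114\ldots .$$
We use the main theorem of the preprint \cite{QRH}, which states that
\begin{equation}\label{qrh}
\zeta(s)\ne0\qquad(\Re s>7/8).
\end{equation}

{\bf Theorem 1.} We have
$$\Delta^{(3)}(x)\ll x^{\theta+\varepsilon}.$$

The result (\ref{qrh}) is needed only for the terms $m>x^\theta$ of (\ref{def}), and none of our other theorems depends on it.

Theorem 1 does not follow from a small improvement of (\ref{alpha}). If one combines (\ref{alpha}) with Ivi\'c's large value estimate \cite{Iv1}, the small values of $m$ limit the exponent to $(1-2\alpha)/(4-9\alpha)$. This equals $27/85$ when $\alpha=23/73$, and to reach $\theta$ in this way would take $\alpha=116/379=0.3060\ldots$. We shall instead estimate the numbers $\Delta(x/m^3)$ simultaneously, and gain a power of the number of values of $m$.

The argument also applies to the three-dimensional divisor problem considered in \cite{FZ}, whose error term is
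$$\Delta(1,1,3;x):=\sum_{nm^3\le x}d(n)-x\{\zeta(3)\log x+3\zeta'(3)+(2\gamma-1)\zeta(3)\}-\zeta^2\big(\tfrac13\big)x^{1/3}.$$

{\bf Theorem 2.} We have $\Delta(1,1,3;x)\ll x^{\theta+\varepsilon}$.

Next we turn to the mean square in the two cases left out of \cite{FZ}.

{\bf Theorem 3.} If RH is true, then
$$\int_1^T|\Delta^{(3)}(x)|^2dx=\frac{B_3}{6\pi^2}T^{3/2}+O(T^{41/28+\varepsilon}),$$
where
$$B_3:=\sum_{l=1}^\infty l^{-3/2}\Big(\sum_{nm^3=l}\mu(m)d(n)m^{3/2}\Big)^2 .$$

{\bf Theorem 4.} Unconditionally, for all large $T$ we have
$$\int_1^T|\Delta^{(2)}(x)|^2dx\gg T^{3/2}\log T.$$

{\bf Corollary.} If RH is true, the mean square of $\Delta^{(k)}(x)$ over $[1,T]$ is asymptotic to a constant multiple of $T^{3/2}$ if and only if $k\ge3$.

We do not improve the pointwise bound for $k=2$, and the conjecture of \cite{FZ} remains open for every $k$.

Our main estimate separates a mean value problem from a spacing problem, as in the method of Bombieri and Iwaniec \cite{BI} and of Iwaniec and Mozzochi \cite{IM}. Decoupling has been used in that method in \cite{Bou,BW,CGZZ,LY}. Here we cut Vorono\"{\i}'s sum into sectors and regard each sector as a point in the space of lattices, a viewpoint familiar from the work of Elkies and McMullen \cite{EM}. The mean value over this space is bounded by repeated use of the theorem of Bourgain, Demeter and Guth \cite{BDG}. The spacing problem is easy for cubes, since it reduces to counting the factorizations of an integer.

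{\bf Notations.} We write $e(t)=e^{2\pi it}$, and $m\sim M$ stands for $M\le m<2M$. In Dirichlet series $s=\sigma+it$. The letter $\varepsilon$ is an arbitrarily small positive number, not always the same, on which implied constants may depend. The numbers $x$ and $T$ are large. The characteristic function of a set $\Omega$ is ${\bf 1}_\Omega$. For exponent pairs and the second derivative test we refer to \cite{GK}.

\section{The tail of the series for $\Delta^{(k)}(x)$}

For $y\ge1$ put
$$R_k(x,y):=\sum_{m>y}\mu(m)\Delta\big(\frac{x}{m^k}\big),\qquad Z_y(s):=\frac1{\zeta(s)}-\sum_{m\le y}\frac{\mu(m)}{m^s}.$$
We treat $R_k(x,y)$ by the device of Montgomery and Vaughan \cite{MV}. In the next two lemmas we suppose that $1/2\le\Theta<1$ and that $\zeta(s)\ne0$ for $\sigma>\Theta$.

{\bf Lemma 2.1.} For $\Theta+\varepsilon\le\sigma\le4$ we have $Z_y(s)\ll y^{\Theta-\sigma+\varepsilon}(1+|t|)^\varepsilon$.

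\begin{proof}
Littlewood's argument \cite[\S14.2]{Tit} gives $1/\zeta(s)\ll(1+|t|)^\varepsilon$ in any half-plane $\sigma\ge\sigma_0>\Theta$. Hence Perron's formula gives $\sum_{m\le u}\mu(m)m^{-it}\ll u^{\Theta+\varepsilon/2}(1+|t|)^\varepsilon$. Now use partial summation.
\end{proof}

{\bf Lemma 2.2.} For $1\le y\le x$ we have $R_3(x,y)\ll x^{1/2+\varepsilon}y^{\Theta-3/2}+x^\varepsilon$.

\begin{proof}
The coefficients of $\zeta^2(s)Z_y(3s)$ are $O(n^\varepsilon)$, and $R_3(x,y)$ is their sum up to $x$ minus the residue of $\zeta^2(s)Z_y(3s)x^s/s$ at $s=1$. Apply Perron's formula with height $x$ and move to $\sigma=1/2$. By Lemma 2.1 and the convexity bound, the horizontal segments contribute $O(x^\varepsilon)$. By Lemma 2.1 and the mean square of $\zeta(1/2+it)$, the vertical segment contributes $O(x^{1/2+\varepsilon}y^{\Theta-3/2})$.
\end{proof}

\section{Proof of Theorem 1 (Beginning)}

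Since $\theta>4/13$, Lemma 2.2 with $\Theta=7/8$ gives
\begin{equation}\label{tail}
R_3(x,x^\theta)\ll x^\theta .
\end{equation}
For the other terms we use Vorono\"{\i}'s formula \cite[Chapter 3]{Iv2}: for $1\le z\le X^{O(1)}$,
\begin{equation}\label{vor}
\Delta(X)=\frac{X^{1/4}}{\pi\sqrt2}\sum_{n\le z}\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nX}-\frac\pi4\Big)+O(X^\varepsilon+X^{1/2+\varepsilon}z^{-1/2}).
\end{equation}
Let $1\le M\le x^\theta$ and $m\sim M$, and put
$$U:=x^{1/2}M^{-3/2},\qquad u_m:=2x^{1/2}m^{-3/2},\qquad z:=x^{1-2\theta}M^{-1}.$$
With $X=x/m^3$, the error terms in (\ref{vor}) add up to $O(x^{\theta+\varepsilon})$. When $n\asymp N$, the phase $u_m\sqrt n$ has the size
$$F:=UN^{1/2}.$$

Put $y_0:=x^{(1-\theta)/3}$.

{\bf Lemma 3.1.} If $y_0\le M\le x^\theta$ and $I\subset[M,2M)$ is an interval, then
$$\sum_{m\in I}\mu(m)\Delta\big(\frac x{m^3}\big)\ll x^{\theta+\varepsilon}.$$

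\begin{proof}
By (\ref{vor}) and partial summation it is enough to estimate
$$U^{1/2}N^{-3/4}\sum_{n\sim N}c_n\sum_{m\in I}\mu(m)e(u_m\sqrt n)\qquad(N\le z,\ c_n\ll x^\varepsilon)$$
for all such intervals $I$. Vaughan's identity for $\mu$ \cite[Proposition 13.5]{IK}, with both parameters equal to $M^{1/3}$, leads to sums over $m=m_1m_2$ of two kinds, with coefficients $O(x^\varepsilon)$.

In the first kind $m_1\le M^{1/3}$, and $m_2$ carries no coefficient. The sum over $m_2$ is $\ll F^{1/2}+M/(m_1F)$ by the exponent pair $(1/2,1/2)$. As $1\le F\le x^{1-\theta}M^{-2}$, the contribution is
$$\ll x^\varepsilon(M^{1/3}F+M)\ll x^\varepsilon(x^{4(1-\theta)/9}+M)\ll x^{\theta+\varepsilon}.$$

In the second kind $m_j\sim M_j$, where $M_1M_2\asymp M$ and $M^{1/3}\ll M_1\ll M^{1/2}$. We remove the condition $m_1m_2\in I$ by Perron's formula, and group $n$ with $m_1$. Theorem 2 of Fouvry and Iwaniec \cite{FI} bounds the triple sum by
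$$x^\varepsilon(NM)^{1/2}\big(F^{1/2}+(NM_1)^{1/2}+M_2^{1/2}+(NM/F)^{1/2}\big).$$
So the contribution is
$$\ll x^\varepsilon\big(x^{1/2}M^{-1}+x^{(1-\theta)/2}M^{-1/4}+x^{1/4}M^{1/12}+M\big).$$
The first three terms in the bracket are less than $x^{0.29}$.
\end{proof}

By (\ref{tail}) and Lemma 3.1, Theorem 1 will follow from the estimate
\begin{equation}\label{key}
\sum_{m\sim M}\Big|\Delta\big(\frac x{m^3}\big)\Big|\ll x^{\theta+\varepsilon}\qquad(1\le M\le y_0).
\end{equation}
From now on $M\le y_0$. We average the point of truncation in (\ref{vor}) smoothly over $[z,2z]$, write $n=hk$, and make smooth dyadic partitions in $h$ and $k$. (The letter $k$ is a summation variable until the end of Section 6.) The left side of (\ref{key}) is then
\begin{equation}\label{red}
\ll x^{\theta+\varepsilon}+x^{1/4+\varepsilon}M^{1/4}\max W,
\end{equation}
where
$$W:=\frac1{MN^{3/4}}\sum_{m\sim M}|S_m|,\qquad S_m:=\sum_{h,k}\omega\Big(\frac hH,\frac kK\Big)e(-u_m\sqrt{hk}).$$
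Here $1\le H\le K$ and $N=HK\ll z$, and $\omega$ is supported in $[1/2,2]^2$ and has bounded derivatives. Note that $N=o(F)$, because $z^{1/2}/U=Mx^{-\theta}$.

It remains to estimate $W$.

\section{A mean value on the space of lattices}

Let ${\cal X}$ be the space of lattices of covolume one in $\mathbb R^2$, with its $SL_2(\mathbb R)$-invariant probability measure $d\Lambda$. Points of the plane are written $v=(a,b)$, and in this section and the next $t=b/a$. For a bounded function $f$ of bounded support put
$$\Sigma f(\Lambda,\xi):=\sum_{\substack{v\in\Lambda\\ v\ {\rm primitive}}}f(v)e(\xi\cdot v).$$
Here $\xi$ runs over $\mathbb R^2$ modulo the dual lattice. Let $\|f\|_\Lambda$ be the $L^{12}$ norm of $\Sigma f(\Lambda,\cdot)$ for the Haar probability measure on this torus, and let
$$\|f\|:=\Big(\int_{\cal X}\|f\|_\Lambda^{12}\,d\Lambda\Big)^{1/12}.$$
We shall use three properties of these norms.

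(a) For $g\in SL_2(\mathbb R)$ we have $\|f\circ g\|_\Lambda=\|f\|_{g\Lambda}$, and hence $\|f\circ g\|=\|f\|$.

(b) If $\Pi$ is a half-plane, then $\|{\bf 1}_\Pi f\|_\Lambda\ll\|f\|_\Lambda$ with an absolute constant. Indeed, the sum is finite, so we may suppose that the boundary of $\Pi$ is parallel to a lattice vector. The claim is then M. Riesz's theorem in one variable.

(c) Multiplying $f$ by $e(\ell(v))$, with $\ell$ real and affine, does not change $\|f\|_\Lambda$. Hence $\|\phi f\|_\Lambda\le\|\widehat\phi\|_1\|f\|_\Lambda$. The quantity $\|\widehat\phi\|_1$ is invariant under affine changes of variables. It is $O(A)$ if $\phi$ is supported in a disc of radius $O(1)$ and its derivatives of order at most two are $O(A)$. We call a function {\it harmless} on a set if it agrees there, after an affine change of variables, with such a $\phi$ with $A=1$. So a factor which is harmless on the support of $f$ multiplies $\|f\|_\Lambda$ by $O(1)$.

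{\bf Lemma 4.1.} Suppose $1\ll L\le\Phi$. Let $\Omega$ be a convex set on which $a\asymp L$ and $b\ll L$, and let $f={\bf 1}_\Omega\, e(\Phi b^2/(La))$. Uniformly in $\Lambda$ and $\xi$ we have
$$\Sigma f(\Lambda,\xi)\ll\min\big(L^2,\ L^{\varepsilon}(L^2\Phi^{-1/2}+L\Phi^{1/2})\big).$$

\begin{proof}
Take a basis $w_1,w_2$ of $\Lambda$ in which $w_1$ is a shortest vector, of length $l\ll1$, and write $v=nw_1+jw_2$. On $\Omega$ we have $j\ll Ll$. For each $j$ the integer $n$ lies in an interval of length $O(L/l)$. There are at most two primitive points with $j=0$, and the first bound follows.

Let $j\ne0$. The second derivative of $b^2/a$ with respect to $n$ is $2j^2/a^3$. We detect $(n,j)=1$ by M\"obius inversion. For $r\mid j$, the second derivative test bounds the sum over the multiples $n$ of $r$ by
$$\ll\frac{|j|\Phi^{1/2}}{Ll}+\frac{L^2}{r|j|\Phi^{1/2}}+1\ll\Phi^{1/2}+\frac{L^2}{|j|\Phi^{1/2}}.$$
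Summing over $r$ and $j$ gives the second bound.
\end{proof}

Let $P$ be a large integer. We pass from a cone to a curve by restricting $a$ to a thin strip, as Pramanik and Seeger \cite{PS} did. For a constant $C\ge1$ and ${\bf y}\in\mathbb R^3$ define
\begin{align*}
\Omega_C&:=\{(a,b):|a/L-1|\le CP^{-4},\ |t|\le C\},\\
f_{C,{\bf y}}&:={\bf 1}_{\Omega_C}\,e\Big(\frac{\Phi b^2}{La}+y_1t+y_2t^2+y_3t^3\Big),\qquad {\cal M}_C(L,\Phi):=\|f_{C,{\bf 0}}\|.
\end{align*}
In the next two lemmas $C'$ and the implied constants may depend on $C$, and $P$ is large in terms of $C$.

{\bf Lemma 4.2.} If $\Phi\ge P^8$ and $|{\bf y}|,|{\bf y}'|\le P^4$, then $\|f_{C,{\bf y}}\|\ll\|f_{C',{\bf y}'}\|$.

\begin{proof}
Put ${\bf p}={\bf y}-{\bf y}'$ and
\begin{equation}\label{g}
g_{\lambda,\kappa}(a,b):=(\lambda(a+\kappa b),\ b/\lambda).
\end{equation}
Choose $\lambda^{-3}=1+p_2/\Phi$ and $\kappa=-p_3/\Phi$. Then $\lambda-1$ and $\kappa$ are $O(P^{-4})$, so $g=g_{\lambda,\kappa}$ maps $\Omega_C$ into some $\Omega_{C'}$. It changes $t$ by $O(P^{-4})$, and it changes $\Phi b^2/(La)$ into
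$$\frac aL\cdot\frac{\Phi\lambda^{-3}t^2}{1+\kappa t}=\frac{\Phi b^2}{La}+p_2t^2+p_3t^3+O(1).$$
Also $p_1t=p_1b/L+O(1)$. The error terms are smooth in the variables $P^4(a/L-1)$ and $b/L$, and their derivatives satisfy the same bounds. Therefore
$$f_{C,{\bf y}}={\bf 1}_{\Omega_C}\cdot e(p_1b/L)\cdot\phi\cdot(f_{C',{\bf y}'}\circ g),$$
with $\phi$ harmless on $\Omega_C$. The set $\Omega_C$ is an intersection of four half-planes, so the lemma follows from (a), (b) and (c).
\end{proof}

{\bf Lemma 4.3.} If $\Phi\ge P^{10}$, then
$${\cal M}_C(L,\Phi)\ll P^{1/2+\varepsilon}{\cal M}_{C'}(LP^{-1/2},\Phi P^{-2}).$$

\begin{proof}
Let $w({\bf y})=P^{-9}(1+|{\bf y}|/P^3)^{-300}$. Consider a finite sum
$$E({\bf y})=\sum_{|t|\ll1}c_t\,e(y_1t+y_2t^2+y_3t^3),$$
and let $E_j$ be its part with $t\in I_j:=[j/P,(j+1)/P)$. The decoupling theorem for the twisted cubic \cite[Theorem 1.2]{BDG} and H\"older's inequality give
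\begin{equation}\label{dec}
\int_{\mathbb R^3}|E|^{12}w\,d{\bf y}\ll P^{5+\varepsilon}\sum_j\int_{\mathbb R^3}|E_j|^{12}w\,d{\bf y}.
\end{equation}
(The theorem is stated for densities on $[0,1]$. Point masses follow by a limit, and bounded intervals by translation.) Apply (\ref{dec}) for each $\Lambda$ and $\xi$, and integrate over them. With Lemma 4.2 this gives, for some constant $C_1$,
\begin{equation}\label{step}
{\cal M}_C^{12}(L,\Phi)\ll\int\|f_{C_1,{\bf y}}\|^{12}w\,d{\bf y}\ll P^{5+\varepsilon}\sum_{|j|\ll P}\int\|{\bf 1}_{t\in I_j}f_{C_1,{\bf y}}\|^{12}w\,d{\bf y}.
\end{equation}

In the $j$-th term make the unimodular substitution
$$a=P^{1/2}a',\qquad b=P^{-1/2}(ja'+b'),$$
so that $t=(j+t')/P$. Put $L'=LP^{-1/2}$ and $\Phi'=\Phi P^{-2}$. Then $\Phi b^2/(La)$ becomes $\Phi'b'^2/(L'a')$ plus a linear function. The cubic in $t$ becomes a constant plus a cubic in $t'$, whose coefficient vector ${\bf y}'$ satisfies $|{\bf y}'|\ll|{\bf y}|/P$.

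By (a), (b) and (c), the last norm in (\ref{step}) is $\ll\|f_{C_1,{\bf y}'}\|$, now formed with $L'$ and $\Phi'$. If $|{\bf y}|\le P^4$, this is $\ll{\cal M}_{C'}(L',\Phi')$ by Lemma 4.2. If $|{\bf y}|>P^4$, it is $\ll|{\bf y}|^2{\cal M}_{C'}(L',\Phi')$ by (b) and (c). Since $\int_{|{\bf y}|>P^4}|{\bf y}|^{24}w\,d{\bf y}\ll1$, the lemma follows.
\end{proof}

{\bf Lemma 4.4.} Suppose $1\le L\le\Phi\le x$. Let $f$ be equal to $e(\Phi b^2/(La))$ on the set $L/C\le a\le CL$, $|t|\le C$, and to zero elsewhere. Then
$$\|f\|^{12}\ll_C x^\varepsilon L^{12}(1+L^4/\Phi)^{5/3}.$$

\begin{proof}
Take $P=[x^\varepsilon]$ and cut the range of $a$ into $O(P^4)$ strips. By (b) it is enough to estimate ${\cal M}_C(L_0,\Phi_0)$ with $L_0\asymp L$ and $\Phi_0/L_0=\Phi/L$. Put
$$L_n=L_0P^{-n/2},\qquad\Phi_n=\Phi_0P^{-2n}.$$
The number $\rho:=L_n^4/\Phi_n\asymp L^4/\Phi$ does not depend on $n$.

Apply Lemma 4.3 repeatedly, until for the first time $L_n\le P^{10}$ or $\Phi_n\le P^{10}L_n$. This takes $O(1/\varepsilon)$ steps, and at the end $1\ll L_n\le\Phi_n$. For a constant $C'$ depending on $C$ and $\varepsilon$ we get
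$${\cal M}_C(L_0,\Phi_0)/L_0\ll x^{2\varepsilon}{\cal M}_{C'}(L_n,\Phi_n)/L_n .$$

If $L_n\le P^{10}$, the last quotient is $O(P^{10})$ by the first bound of Lemma 4.1. Otherwise $\Phi_n\le P^{10}L_n$, and the second bound of Lemma 4.1 is $O(x^\varepsilon P^{10}\rho^{1/2})$. By Parseval's identity and Siegel's mean value theorem \cite{Sie}, the mean square of the sum over $\Lambda$ and $\xi$ is $O(L_n^2)$. Since $L_n^3\ge\rho$, we find that
$${\cal M}_{C'}^{12}(L_n,\Phi_n)\ll x^{O(\varepsilon)}\rho^5L_n^2\le x^{O(\varepsilon)}\rho^{5/3}L_n^{12}.$$
In both cases the total loss is $x^{O(\varepsilon)}$, with an absolute constant in the exponent.
\end{proof}

\section{Estimation of $W$}

{\bf Lemma 5.1.} Suppose $1\le Q\le M$, $Q^4\le F$ and $K/H\le(F/Q)^{1/3}$. Then
$$W^{12}\ll x^\varepsilon Q^{-1}\big(U^2N^{-1}+U^{1/3}N^{3/2}\big).$$

\begin{proof}
Fix $r\le2H$. Let $S_m^{(r)}$ be the part of $S_m$ with $(h,k)=r$, and put $N_r=N/r^2$. We shall prove that
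\begin{equation}\label{prim}
\Big(\frac1M\sum_{m\sim M}|S_m^{(r)}|\Big)^{12}\ll x^\varepsilon Q^{-1}F^2N_r^7(1+N^2/F)^{5/3}.
\end{equation}
This implies the lemma, since $\sum r^{-7/6}$ converges and $F=UN^{1/2}$. Put
$$\eta:=(Q/F)^{1/3},\qquad L:=(\eta N_r)^{1/2},\qquad\Phi:=F\eta^2/4,\qquad Z:=K/H .$$
Then
\begin{equation}\label{cond}
F\eta^4\le1,\qquad\eta Z\le1,\qquad L\le\Phi,\qquad L^4/\Phi\ll N^2/F.
\end{equation}
If $L<1$, then $N_r^5<\eta^{-5}\le F^2/Q$, and (\ref{prim}) follows from $S_m^{(r)}\ll N_r$. So suppose $L\ge1$. We replace $h,k$ by $rh,rk$ with $(h,k)=1$.

\medskip
{\it Step 1. Sectors.} Let $\tau_j=\exp(j\eta)$, and split the sum into the sectors $\tau_j^2\le k/h<\tau_{j+1}^2$. Only $O(1/\eta)$ values of $j$ occur, and for these $\tau_j^2\asymp Z$. With $\tau=\tau_j$ and $\varrho=(\eta m/M)^{1/2}$ put
$$a=\frac\varrho2\Big(\frac k\tau+h\tau\Big),\qquad b=\frac1\varrho\Big(\frac k\tau-h\tau\Big).$$
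This map takes $\mathbb Z^2$ to a lattice $\Lambda_{m,j}\in{\cal X}$, and
\begin{equation}\label{norm}
a^2-\frac{\varrho^4}4b^2=\varrho^2hk=\frac\eta M\,mhk .
\end{equation}
For the terms in the sector we have $a\asymp L$ and $0\le t\le2$. From (\ref{norm}),
$$-ru_m\sqrt{hk}=-\frac{ru_m}\varrho\,a+\frac{ru_m\varrho^3}8\cdot\frac{b^2}a+O(F\eta^4).$$
The coefficient $ru_m\varrho^3/8$ equals $\Phi/L$ for every $m$. The error term and the weight $\omega$ have bounded derivatives in the variables $a/L$ and $b/L$.

So the sum over the sector is $G_{m,j}:=\Sigma f_{m,j}(\Lambda_{m,j},0)$. Here $f_{m,j}$ is the product of $e(\Phi b^2/(La))$, a linear phase, the characteristic function of the sector, and a harmless factor supported in $a\asymp L$.

Let $1/Y(\Lambda)$ be the length of a shortest nonzero vector of $\Lambda$, so that $Y(\Lambda)>1/2$. For $R\gg1$ the lattice has $O(R^2+RY(\Lambda))$ points of length at most $R$. For $Y=1/2,1,2,\ldots$ let ${\cal P}_Y$ be the set of pairs $(m,j)$ with $Y(\Lambda_{m,j})\sim Y$.

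\medskip
{\it Step 2. The size of ${\cal P}_Y$.} We claim that
\begin{equation}\label{cusp}
\#{\cal P}_Y\ll M\eta^{-1}Y^{-2}.
\end{equation}
Fix $m$ and put $B=Y^{-1}(\eta Z)^{-1/2}$. A shortest vector of $\Lambda_{m,j}$ comes from an integer pair $(h,k)\ne(0,0)$ with
$$h\ll B,\qquad k-h\tau_j^2\ll\eta ZB\le1/Y.$$
If $h=0$, then $Y\ll1$ and the claim is trivial. For each $h\ne0$ there are $O(|h|Z)$ values of $k$. The numbers $\tau_j^2$ are spaced $\gg\eta Z$ apart, so each pair $(h,k)$ serves $O(B/|h|)$ values of $j$. The number of $j$ is therefore $O(ZB^2)$, which gives (\ref{cusp}). In particular ${\cal P}_Y$ is empty unless $Y\ll x$.

\medskip
{\it Step 3. Passage to an integral.} Let $f$ be the function of Lemma 4.4, with a large constant $C$. Let ${\cal U}$ be the set of maps obtained by applying first $g_{\lambda,\kappa}$ of (\ref{g}) and then $(a,b)\mapsto(a,b+\vartheta a)$, where
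$$|\lambda-1|\le1/\Phi,\qquad|\kappa|\le1/\Phi,\qquad|\vartheta|\le1.$$
This is a bounded subset of $SL_2(\mathbb R)$ of Haar measure $\asymp\Phi^{-2}$.

On the support of $f_{m,j}$, each $g\in{\cal U}$ changes $\Phi b^2/(La)$ by a linear function plus a function of $a/L$, $b/L$ with bounded derivatives. Hence (a), (b) and (c) give $\|f_{m,j}\|_{\Lambda_{m,j}}\ll\|f\|_{g\Lambda_{m,j}}$.

For $(m,j)\in{\cal P}_Y$, the sixth power of $\Sigma f_{m,j}(\Lambda_{m,j},\xi)$ has $O(L^2Y)$ frequencies. So Cauchy's inequality and Parseval's identity give $|G_{m,j}|^{12}\ll L^2Y\|f_{m,j}\|^{12}_{\Lambda_{m,j}}$. Averaging over $g\in{\cal U}$ and summing, we obtain
\begin{equation}\label{samp}
\sum_{{\cal P}_Y}|G_{m,j}|^{12}\ll L^2Y\Phi^2\int_{\cal X}\|f\|_\Lambda^{12}\,\nu(\Lambda)\,d\Lambda .
\end{equation}
Here $\nu(\Lambda)$ is the number of triples $(m,j,g)$ with $(m,j)\in{\cal P}_Y$, $g\in{\cal U}$ and $g\Lambda_{m,j}=\Lambda$.

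\medskip
{\it Step 4. Spacing.} We claim that
\begin{equation}\label{nu}
\nu(\Lambda)\ll x^\varepsilon Y^8M/Q .
\end{equation}
We may suppose that $Y(\Lambda)\asymp Y$. Fix a basis $w_1,w_2$ of $\Lambda$ with lengths $O(Y)$.

For a triple counted by $\nu(\Lambda)$, the vectors $v_i=g^{-1}w_i$ form a basis of $\Lambda_{m,j}$ and have length $O(Y)$. Say $v_1$ has the larger first coordinate in absolute value. This coordinate is $\gg1/Y$ in absolute value, because the determinant is $\pm1$. The same then holds for each of
$$v_1,\qquad 2v_1+v_2,\qquad 3v_1+v_2 .$$
No two of these are parallel. Hence one of them, say $v=(a,b)$, comes from a pair $(h,k)$ with $hk\ne0$.

The vector $gv$ is one of six vectors determined by $\Lambda$, and its first coordinate $a_0$ is $a+O(Y/\Phi)$. By (\ref{cond}) we have $\varrho^4\ll1/\Phi$, so (\ref{norm}) gives
$$mhk=\frac M\eta a_0^2+O\Big(\frac{MY^2}{\eta\Phi}\Big)=\frac M\eta a_0^2+O\Big(\frac{MY^2}Q\Big).$$
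By the divisor bound there are $O(x^\varepsilon Y^2M/Q)$ possibilities for $(m,h,k)$.

Given these, regard $a$ and $b$ as functions of $\log\tau$. The set where $|a|\gg1/Y$ consists of at most two intervals. On them the derivative of $b$, which is $-2a/\varrho^2$, has modulus $\gg1/(\eta Y)$. Since $b\ll Y$, there are $O(Y^2)$ possibilities for $j$.

Finally $g$ is determined by $v_1$ and $v_2$, and given $m$ and $j$ each of these has $O(Y^2)$ possibilities. This proves (\ref{nu}).

\medskip
{\it Step 5. Conclusion.} By H\"older's inequality, (\ref{cond}), (\ref{cusp})--(\ref{nu}) and Lemma 4.4,
$$\Big(\frac1M\sum_{{\cal P}_Y}|G_{m,j}|\Big)^{12}\ll x^\varepsilon Y^{-13}Q^{-1}\eta^{-11}\Phi^2L^{14}(1+N^2/F)^{5/3}.$$
As $\eta^{-11}\Phi^2L^{14}\asymp F^2N_r^7$, summation over $Y$ gives (\ref{prim}).
\end{proof}

For larger $M$ we use the method of Hal\'asz and Montgomery, as Ivi\'c \cite{Iv1} did.

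{\bf Lemma 5.2.} Let $G:=\max(N^{1/2},M/U)$. Then
$$W\ll x^\varepsilon\big((G/M)^{1/2}+(UG/M)^{1/11}\big).$$

\begin{proof}
We have $S_m=\sum_{n\asymp N}c_ne(-u_m\sqrt n)$ with $c_n\ll x^\varepsilon$. For $m\ne m'$ put $u=|u_m-u_{m'}|\asymp U|m-m'|/M$. The exponent pair $(2/9,11/18)$ gives
$$\sum_{n\asymp N}e(u\sqrt n)\ll N^{1/2}(u^{2/9}+u^{-1}).$$
Let $1\le R\le M$. On a block of at most $R$ consecutive values of $m$, the Hal\'asz--Montgomery inequality yields
$$\sum_m|S_m|^2\ll x^\varepsilon N^{3/2}\big(G+R(UR/M)^{2/9}\big).$$
Summing over the blocks and using Cauchy's inequality, we get
$$W^2\ll x^\varepsilon\big(G/R+(UR/M)^{2/9}\big).$$
Take $R=\min(M,G^{9/11}(M/U)^{2/11})$. If this number is less than $1$, then $G<(UG/M)^{2/11}$, and the trivial bound $W^2\ll G$ suffices.
\end{proof}

\section{Proof of Theorem 1 (Completion)}

Put $X=x^{1/472}$, $M=X^\delta$ and $G=X^g$, so that $U=X^{236-3\delta/2}$. We ignore terms $O(1/\log x)$ in the exponents. Since $N\ll z$ and $M\le y_0$, we have $G\ll z^{1/2}$, that is,
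\begin{equation}\label{top}
g\le89-\delta/2 .
\end{equation}
In view of (\ref{red}), the estimate (\ref{key}) will follow from
\begin{equation}\label{goal}
W\ll X^{29-\delta/4+\varepsilon}.
\end{equation}

{\it Case 1: $g\le58+\delta/2$.} Then $(g-\delta)/2\le29-\delta/4$. Adding a quarter of the hypothesis to three quarters of (\ref{top}) gives $g\le83-\delta/4$. Hence
$$\frac{236-5\delta/2+g}{11}\le29-\frac\delta4,$$
and (\ref{goal}) follows from Lemma 5.2.

\medskip
In the remaining cases $g>58+\delta/2$. Then $\delta\le31$ by (\ref{top}), and consequently $G=N^{1/2}$ and $F=UG$.

\medskip
{\it Case 2: $58+\delta/2<g<62-\delta/2$.} Here $\delta<4$. Heath-Brown's sixth derivative estimate \cite[Theorem 1]{HB} bounds the sum over $k$ in $S_m$ by
$$K^{1+\varepsilon}\big((F/K^6)^{1/30}+K^{-1/30}+F^{-1/90}\big).$$
Since $K\ge G$ and $F\ge G^3$, we obtain
$$W\ll x^\varepsilon(U^{1/30}G^{1/3}+G^{7/15})\ll x^\varepsilon\big(X^{(856-13\delta/2)/30}+X^{(868-7\delta)/30}\big).$$
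For $\delta\le4$ both exponents are at most $29-\delta/4$.

\medskip
{\it Case 3: $g>58+\delta/2$ and $g\ge62-\delta/2$.} Let $q=\min(\delta,29)$ and $Q=X^q$. Then
$$Q^4\le F,\qquad\delta-q\le2,\qquad2g+q\ge124 .$$

First suppose $K/H\le(F/Q)^{1/3}$. The two terms in Lemma 5.1 are powers of $X$ with the exponents
$$472-3\delta-2g-q\le348-3\delta$$
and, by (\ref{top}),
$$\frac{236}3-\frac\delta2+3g-q\le\frac{1037}3-2\delta-q\le348-3\delta .$$
This gives (\ref{goal}).

Now suppose $K/H>(F/Q)^{1/3}$, so that $K>G(F/Q)^{1/6}$. We apply Bourgain's exponent pair $(13/84+\varepsilon,55/84+\varepsilon)$ from \cite{Bou} to the sum over $k$, noting that $K\le N\le F$. We get
$$W\ll x^\varepsilon(G/K)^{1/2}F^{13/84}\ll x^\varepsilon F^{1/14}Q^{1/12}.$$
By (\ref{top}) we have $F\ll X^{325-2\delta}$. For $\delta\le31$,
$$\frac{325-2\delta}{14}+\frac{29}{12}\le29-\frac\delta4,$$
and (\ref{goal}) holds again.

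This proves (\ref{key}), and with it Theorem 1.

\section{Proof of Theorem 2}

Lemma 7.1 of \cite{FZ}, with its sum of fractional parts estimated trivially, gives
$$\Delta(1,1,3;x)=\sum_{m\le y}\Delta\big(\frac x{m^3}\big)+O(xy^{-3}\log x+y)\qquad(x^\varepsilon\le y\le x^{1/3-\varepsilon}).$$
Take $y=y_0$ and use (\ref{key}), whose proof did not involve (\ref{qrh}).

\section{Proofs of Theorems 3 and 4}

For $k\ge2$ and $1/2<\sigma<1$ we have the absolutely convergent Mellin transform
\begin{equation}\label{mel}
\int_0^\infty R_k(x,y)x^{-s-1}dx=\frac{\zeta^2(s)Z_y(ks)}s .
\end{equation}

\begin{proof}[Proof of Theorem 3]
Take $k=3$. By RH and Lemma 2.1, the right side of (\ref{mel}) is analytic for $1/4+\varepsilon\le\sigma\le3/4$, and there it is
$$\ll y^{1/2-3\sigma+\varepsilon}(1+|t|)^{-1/2-\varepsilon}.$$
By Cauchy's theorem, its inverse Mellin transform in the $L^2$ sense is $R_3(x,y)$ on every line in this strip. Plancherel's theorem on $\sigma=1/4+\varepsilon$ gives
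$$\int_T^{2T}|R_3(x,y)|^2dx\ll T^{3/2+\varepsilon}y^{-1/2}.$$

The sum over $m\le y$ is treated in Sections 3--5 of \cite{FZ}, and those estimates are valid for $k=3$. For $T^\varepsilon\le y\le T^{1/3-\varepsilon}$ they give a decomposition
$$\sum_{m\le y}\mu(m)\Delta\big(\frac x{m^3}\big)=E_1(x)+E_2(x)$$
in which, by (3.3), (3.6)--(3.9), (4.4) and (5.10) of that paper,
\begin{align*}
\int_T^{2T}E_1^2dx&=\frac{B_3}{4\pi^2}\int_T^{2T}x^{1/2}dx+O\big(T^\varepsilon(T^{3/2}y^{-1/6}+Ty^2+T^{13/9})\big),\\
\int_T^{2T}E_2^2dx&\ll T^{1+\varepsilon}y^2 .
\end{align*}
Choose $y=T^{3/14}$ and estimate the cross terms by Cauchy's inequality. Every error is then $O(T^{41/28+\varepsilon})$. Summing over dyadic intervals proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Put $V=T^{1/2}/2$, $J=V^{1/100}$ and $y=J^3$. Fix a smooth function $\varphi$ supported in $[1,2]$ with integral $1$. For integers $1\le q\le J$ define
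$$c(q):=\frac1V\int\Delta^{(2)}(v^2)v^{-1/2}\varphi(v/V)e(-2v/q)\,dv .$$
The frequencies $2/q$ are spaced at least $J^{-2}$ apart, so the large sieve inequality gives
\begin{equation}\label{bes}
\sum_{q\le J}|c(q)|^2\ll\frac1{V^2}\int_V^{2V}|\Delta^{(2)}(v^2)|^2dv\ll T^{-3/2}\int_1^T|\Delta^{(2)}(x)|^2dx .
\end{equation}

By (\ref{mel}), the contribution of $R_2(v^2,y)$ to $c(q)$ is
$$\frac1{2\pi i}\int_{(\sigma)}\frac{\zeta^2(s)Z_y(2s)}sI(s)\,ds,\qquad I(s):=\frac1V\int v^{2s-1/2}\varphi(v/V)e(-2v/q)\,dv,$$
where we take $\sigma=1/2+1/\log V$. Put $T_0=V/q$. For $t\asymp T_0$ the second derivative test gives $I(s)\ll q^{1/2}$. For all other $t$, integration by parts gives $I(s)\ll V^{1/2}(T_0+|t|)^{-10}$. The fourth moment of $\zeta(s)$ and the mean value theorem for Dirichlet series give
$$\int_{t\asymp T_0}|\zeta(s)|^4dt\ll T_0^{1+\varepsilon},\qquad\int_{t\asymp T_0}|Z_y(2s)|^2dt\ll\sum_{m>y}\frac{T_0+m}{m^{4\sigma}}\ll\frac{T_0}y .$$
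So this contribution is $\ll V^\varepsilon(q/y)^{1/2}=o(q^{-1/2})$.

For $m\le y$ we insert (\ref{vor}) with $z=V^2$. The error terms contribute $O(yV^{-1/2+\varepsilon})$ to $c(q)$. If $\sqrt n/m\ne1/q$, then
$$\Big|\frac{\sqrt n}m-\frac1q\Big|\ge\frac1{3m^2q}\gg J^{-7},$$
and repeated integration by parts shows that such terms are negligible. The remaining terms have $m=ql$ and $n=l^2$. Hence, uniformly for squarefree $q\le J$,
\begin{align*}
c(q)&=\frac{e(-1/8)\mu(q)}{2\pi\sqrt{2q}}\sum_{\substack{l\le y/q\\(l,q)=1}}\frac{\mu(l)d(l^2)}{l^2}+o(q^{-1/2})\\
&=\frac{e(-1/8)\mu(q)}{2\pi\sqrt{2q}}\prod_{p\nmid q}\Big(1-\frac3{p^2}\Big)+o(q^{-1/2}).
\end{align*}
The product is bounded below by a positive constant. The left side of (\ref{bes}) is therefore $\gg\sum_{q\le J}\mu^2(q)/q\gg\log T$.
\end{proof}

The Corollary follows from Theorems 3 and 4 together with Theorem 1 of \cite{FZ}.

\end{document}
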